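\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\alg}{\overline{\mathbb{Q}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[A short proof of Andr\'e--Oort for sums of powers]{A short proof of uniform effective Andr\'e--Oort for sums of powers in $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fowler's uniform and effective Andr\'e--Oort theorem for the equation $a_1 x_1^m + \ldots + a_n x_n^m = b$. Suppose that the coefficients lie in a number field of degree at most $d$ and that no $a_i$ vanishes. We show that, in any solution in pairwise distinct singular moduli, the discriminants have absolute value at most $\exp(C d^4 n^{16})$, where $C$ is absolute and effective. No hypothesis on the Siegel--Tatuzawa exceptional field is needed, and the bound is independent of $m$. The proof uses neither point counting nor induction. It compares the sizes of the terms in one well-chosen Galois conjugate of the equation.
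\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The $j$-invariants of elliptic curves with complex multiplication are known as singular moduli. Each has a discriminant $\Delta < 0$, namely that of the endomorphism ring of the curve. An effective bound on $\abs{\Delta}$ confines a singular modulus to a finite list which can be computed.

The special points of $\C^n$ are the $n$-tuples of singular moduli. Pila \cite{Pila11} established the Andr\'e--Oort conjecture in this setting: all but finitely many of the special points on a subvariety $V \subset \C^n$ lie on positive-dimensional special subvarieties of $V$. His bound for the discriminants of the remaining points is independent of the height of $V$, but is ineffective. For sums of powers, Fowler obtained the following effective statement. Here $K_*$ is the possible exceptional field in Tatuzawa's theorem (see Section~\ref{subsec:class}).

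\begin{thm}[{\cite[Theorem~1.2]{Fowler24}}]\label{thm:Fowler}
For all $m, n \in \Z_{>0}$, one can compute a number $c(m, n)$ for which the following holds. Suppose that $x_1, \ldots, x_n$ are pairwise distinct singular moduli, of discriminants $\Delta_1, \ldots, \Delta_n$, and that
\[ a_1 x_1^m + \ldots + a_n x_n^m \in \Q \]
with $a_1, \ldots, a_n \in \Q \setminus \{0\}$. If the set $\{\Delta_i : \Q(\sqrt{\Delta_i}) = K_*\}$ has at most one element, then $\abs{\Delta_i} \leq c(m, n)$ for every $i$.
\end{thm}

\subsection{Main result}

The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:Fowler}. With no extra work, the argument proves more.

\begin{thm}\label{thm:main}
There is an effective absolute constant $C$ for which the following holds. Let $m, n, d \in \Z_{>0}$ and let $L$ be a number field of degree at most $d$. Suppose that $x_1, \ldots, x_n$ are pairwise distinct singular moduli, of discriminants $\Delta_1, \ldots, \Delta_n$, and that
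\begin{equation}\label{eq:main}
a_1 x_1^m + \ldots + a_n x_n^m = b
\end{equation}
with $a_1, \ldots, a_n \in L \setminus \{0\}$ and $b \in L$. Then
\[ \max_{1 \leq i \leq n} \abs{\Delta_i} \leq \exp(C d^4 n^{16}). \]
\end{thm}

Theorem~\ref{thm:Fowler} follows on taking $L = \Q$. The absence of $m$ from the bound answers a question raised in \cite[\S3.1]{Fowler24}.

The main step is Proposition~\ref{prop:gap}, which does not involve the equation. It says that any tuple of distinct singular moduli, one of which has large discriminant, has a Galois conjugate in which one coordinate is much larger than all the rest. On a logarithmic scale, the gap is a fixed proportion of $\max_i \abs{\Delta_i}^{1/2}$. On the other hand, the heights of the $x_i$ are $o(\max_i \abs{\Delta_i}^{1/2})$, and Cramer's rule shows that a linear relation among numbers of such small height cannot bridge this gap.

Besides classical facts on heights and complex multiplication, we quote the class number bounds of Tatuzawa and of Goldfeld--Gross--Zagier. Both are also used in \cite{Fowler24}. Some input of the latter kind is unavoidable: applied to the sum of all the singular moduli of discriminant $\Delta$, Theorem~\ref{thm:Fowler} bounds $\abs{\Delta}$ effectively in terms of the class number.

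\subsection{Related results}

We know of three earlier routes to Theorem~\ref{thm:Fowler}.

The original proof \cite{Fowler24} bounds the discriminants not belonging to $K_*$ by Binyamini's theorem \cite[Theorem~1]{Binyamini20}, which rests on an effective form of the point counting method. It also needs his description \cite[Corollary~4]{Binyamini20} of the special subvarieties of the hypersurface \eqref{eq:main}. A determinant argument then deals with the one remaining discriminant.

A second route comes from the recent preprints excluding Landau--Siegel zeros \cite{OpenAI26, Granville26}. These allow $K_*$ to be ignored, so that Binyamini's two results suffice by themselves (compare \cite[\S2.2]{Fowler24}). All of the point counting is still needed.

The third route is the closest to ours. Fowler \cite[Theorem~1.2]{Fowler26} recently proved, in the setting of Theorem~\ref{thm:main}, that
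\[ \max_{1 \leq i \leq n} \abs{\Delta_i}^{1/2} \leq \exp\left(10^{33} 10^{13n} (d!)^{12} m^4\right). \]
The idea of combining Cramer's rule with the small height of singular moduli is found in that paper. Our Lemmas~\ref{lem:height} and~\ref{lem:Cramer} are versions of \cite[Propositions~2.6 and~2.1]{Fowler26}, and the height bound goes back to K\"uhne \cite[Lemma~3]{Kuhne13}. Fowler applies these to a bound \cite[Theorem~3.1]{Fowler26} which is linear in the height of the coefficients, and which he obtains by adapting the four-step method of Bilu and K\"uhne \cite[\S3]{BiluKuhne20}. That method passes back and forth between equations and the fields generated by their partial sums. It treats in turn a single discriminant, a single imaginary quadratic field, and the general case. The second case is an induction in which the number of terms may double at each stage, and the third uses K\"uhne's theorem \cite{Kuhne21} on the ring class fields of arbitrarily many quadratic fields.

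Our contribution is to replace all four steps by Proposition~\ref{prop:gap}. Its proof is a union bound in a Galois group, and so we only ever compare two singular moduli at a time. The comparison (Lemma~\ref{lem:pair}) uses known ideas. For equal quadratic fields we use the class number formula, as do Bilu and K\"uhne. For distinct fields we use the dihedral structure of ring class fields, as in Edixhoven \cite[\S3]{Edixhoven98} and Andr\'e \cite{Andre98}. The device of conjugating a singular modulus towards the cusp is also in \cite{Andre98}.

Unlike the constants in \cite{Fowler26}, our constant $C$ is not worked out numerically. We also do not revisit the classification in \cite[Theorem~1.6]{Fowler24} of the solutions with $(m, n) = (1, 3)$.

\subsection{Structure of this paper}

Section~\ref{sec:prelim} states the results that we quote and proves the two lemmas on heights. The required conjugate is found in Section~\ref{sec:conj}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:pf}.

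\section{Preliminaries}\label{sec:prelim}

We regard $\alg$ as a subfield of $\C$ and put $\log^+ t = \log \max\{1, t\}$. All constants implied by $O(\cdot)$, $\ll$ and $\gg$ are absolute and effective.

\subsection{Singular moduli and ring class fields}\label{subsec:singmod}

Write $\cl(\Delta)$ for the class group of discriminant $\Delta$ and $h(\Delta)$ for its order. The singular moduli of discriminant $\Delta$ are algebraic integers and make up one Galois orbit over $\Q$, of size $h(\Delta)$. They are the numbers
\[ x = j\left(\frac{-b + i \abs{\Delta}^{1/2}}{2a}\right), \]
where $(a, b, c)$ runs over the reduced primitive positive definite binary quadratic forms of discriminant $\Delta$; see \cite[Theorem~11.1 and Proposition~13.2]{Cox22}. Call $a$ the \textbf{denominator} of $x$. Since $-a < b \leq a$ and $b \equiv \Delta \bmod 2$, at most $a$ of these numbers have denominator $a$. Exactly one has denominator $1$, and it is called \textbf{dominant}. Put
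\[ \lambda(x) = \abs{\Delta}^{1/2} / a. \]
By \cite[Lemma~1]{BiluMasserZannier13}, the numbers $\abs{x}$ and $e^{\pi \lambda(x)}$ differ by at most $2079$. Therefore
\begin{equation}\label{eq:size}
\log^+ \abs{x} = \pi \lambda(x) + O(1).
\end{equation}

Let $K = \Q(\sqrt{\Delta})$ have discriminant $D$, so that $\Delta = f^2 D$ with $f \in \Z_{>0}$. Then $K(x)$ is the ring class field $K[f]$ of conductor $f$. It is Galois over $\Q$ and $\Gal(K[f]/K) \cong \cl(\Delta)$. The group $\Gal(K[f]/\Q)$ is generalised dihedral: each element which is non-trivial on $K$ has order $2$. See \cite[Lemma~9.3 and Theorem~11.1]{Cox22}. We also use the standard identity (see e.g.~\cite[\S2.5]{BiluKuhne20})
\begin{equation}\label{eq:gcd}
K[f] \cap K[f'] = K[\gcd(f, f')].
\end{equation}

\subsection{Effective bounds for class groups}\label{subsec:class}

For $u \in \Z_{>0}$, the class number formula \cite[Corollary~7.28]{Cox22} and the bound $\varphi(u) \geq (u/2)^{1/2}$ for Euler's function give
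\begin{equation}\label{eq:cnf}
\frac{h(u^2 \Delta)}{h(\Delta)} \geq \frac{\varphi(u)}{3} \geq \left(\frac{u}{18}\right)^{1/2}.
\end{equation}

\begin{thm}\label{thm:class}
Let $D$ run over the discriminants of imaginary quadratic fields.
\begin{enumerate}
\item \textup{(Goldfeld \cite{Goldfeld76}, Gross--Zagier \cite{GrossZagier86})} We have $h(D) \gg (\log \abs{D})^{1/2}$.
\item \textup{(Tatuzawa \cite[Theorem~1]{Tatuzawa51})} We have $h(D) \geq \abs{D}^{5/12}/(120 \pi)$, with at most one exception.
\end{enumerate}
\end{thm}

Let $K_*$ be the field corresponding to the exception in (2). If there is no exception, then every field is understood to be different from $K_*$.

Write $\Delta = f^2 D$ as before. From (1) and \eqref{eq:cnf} we get
\begin{equation}\label{eq:GGZ}
h(\Delta) \gg (f \log \abs{D})^{1/2} \gg (\log \abs{\Delta})^{1/2}.
\end{equation}
Since $\varphi(f) \gg f^{5/6}$, from (2) and \eqref{eq:cnf} we get $h(\Delta) \gg \abs{\Delta}^{5/12}$ whenever $\Q(\sqrt{\Delta}) \neq K_*$. By genus theory \cite[Proposition~3.11]{Cox22}, the subgroup $\cl(\Delta)^2$ of squares has index at most $2^{\omega(\Delta)} \ll \abs{\Delta}^{1/12}$ in $\cl(\Delta)$, where $\omega(\Delta)$ counts the primes dividing $\Delta$. Hence
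\begin{equation}\label{eq:squares}
\# \cl(\Delta)^2 \gg \abs{\Delta}^{1/3} \quad \text{if } \Q(\sqrt{\Delta}) \neq K_*.
\end{equation}

\subsection{Heights}\label{subsec:heights}

Let $\hgt$ be the absolute logarithmic Weil height \cite[\S1.5]{BombieriGubler06}. It is Galois invariant and satisfies $\hgt(\alpha^m) = m \hgt(\alpha)$ for $m \in \Z_{>0}$, as well as
\begin{equation}\label{eq:ht}
\hgt(\alpha/\beta) \leq \hgt(\alpha) + \hgt(\beta), \qquad \log^+ \abs{\alpha} \leq [\Q(\alpha) : \Q] \hgt(\alpha).
\end{equation}
If $\alpha$ is an algebraic integer, then $\hgt(\alpha)$ is the mean of $\log^+ \abs{\tau(\alpha)}$ over the complex embeddings $\tau$ of any number field containing $\alpha$.

\begin{lem}\label{lem:height}
A singular modulus $x$ of discriminant $\Delta$ satisfies
\[ \hgt(x) \ll \abs{\Delta}^{1/2} (\log \abs{\Delta})^{-1/4}. \]
\end{lem}

\begin{proof}
List the conjugates of $x$ in order of increasing denominator. At most $1 + \ldots + a \leq a^2$ of them have denominator at most $a$, so the $k$th has denominator at least $k^{1/2}$. By \eqref{eq:size},
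\[ \hgt(x) \ll 1 + \frac{\abs{\Delta}^{1/2}}{h(\Delta)} \sum_{k=1}^{h(\Delta)} k^{-1/2} \ll 1 + \frac{\abs{\Delta}^{1/2}}{h(\Delta)^{1/2}}. \]
Now apply \eqref{eq:GGZ}.
\end{proof}

\begin{lem}\label{lem:Cramer}
Let $L$ be a number field of degree at most $d$. Let $B \geq 1$ and let $y_0, \ldots, y_n$ be algebraic integers of height at most $B$. If $y_0$ lies in the $L$-span of $y_1, \ldots, y_n$, then
\[ \log^+ \abs{y_0} \leq \max_{1 \leq i \leq n} \log^+ \abs{y_i} + 5 d n^2 B. \]
\end{lem}

\begin{proof}
We may suppose that $y_0 \neq 0$ and that $y_1, \ldots, y_r$ is a basis of the span. Write $y_0 = c_1 y_1 + \ldots + c_r y_r$ with $c_i \in L$. The numbers $y_1, \ldots, y_r$ extend to a basis of a finite extension of $L$, and such a basis has non-zero discriminant. So there are $\sigma_1, \ldots, \sigma_r \in \Gal(\alg/L)$ for which the $r \times r$ matrix $(\sigma_k(y_i))$ is invertible. Cramer's rule, applied to the system
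\[ \sigma_k(y_0) = c_1 \sigma_k(y_1) + \ldots + c_r \sigma_k(y_r), \qquad 1 \leq k \leq r, \]
expresses each $c_i$ as a quotient of two $r \times r$ determinants whose entries are conjugates of $y_0, \ldots, y_r$.

Every complex $r \times r$ matrix $(z_{kl})$ satisfies
\[ \log^+ \abs{\det (z_{kl})} \leq \log r! + \sum_{k, l} \log^+ \abs{z_{kl}}. \]
Averaging over embeddings shows that our determinants have height at most $\log r! + r^2 B \leq 2 n^2 B$. Since $c_i \in L$, it follows from \eqref{eq:ht} that $\log^+ \abs{c_i} \leq 4 d n^2 B$. The triangle inequality completes the proof, as $\log r \leq d n^2 B$.
\end{proof}

\section{Conjugates of singular moduli}\label{sec:conj}

We first ask when one singular modulus can have few conjugates over the ring class field of another.

\begin{lem}\label{lem:pair}
Let $x, y$ be singular moduli of discriminants $\Delta_x, \Delta_y$. Put $K_x = \Q(\sqrt{\Delta_x})$, $K_y = \Q(\sqrt{\Delta_y})$, $H = K_x(x)$ and $s = [H(y) : H]$.
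\begin{enumerate}
\item If $K_y = K_x$ and $\abs{\Delta_y} < \abs{\Delta_x}$, then
\[ \abs{\Delta_y}^{1/2} \leq \left(1 - \frac{1}{19 s^2}\right) \abs{\Delta_x}^{1/2}. \]
\item If $K_y \neq K_x$ and $K_y \neq K_*$, then $\abs{\Delta_y} \ll s^3$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $K = K_x = K_y$. Write the conductors of $\Delta_y$ and $\Delta_x$ as $gu$ and $gv$, where $u < v$ are coprime. Then $H(y)$ is the compositum of the Galois extensions $K[gu]$ and $H = K[gv]$ of $K$. By \eqref{eq:gcd} and \eqref{eq:cnf},
\[ s = \bigl[K[gu] : K[g]\bigr] \geq (u/18)^{1/2}. \]
Thus $u + 1 \leq 19 s^2$, and it remains to note that
\[ \abs{\Delta_y / \Delta_x}^{1/2} = \frac{u}{v} \leq 1 - \frac{1}{u+1}. \]

(2) Let $\Gamma = \Gal(\alg/K_y)$ and $A = \Gal(K_y(y)/K_y) \cong \cl(\Delta_y)$. As $A$ is abelian, $\sigma \mapsto \sigma^2|_{K_y(y)}$ is a homomorphism from $\Gamma$ onto $A^2$. The elements $\sigma \in \Gamma$ which are non-trivial on $K_x$ form the complement of a subgroup of index $2$, and so they generate $\Gamma$. For each of them, $\sigma^2$ is trivial on $H$, because $\Gal(H/\Q)$ is generalised dihedral. Hence every element of $A^2$ is the restriction of an element of $\Gal(\alg/H)$. Distinct elements of $A$ take distinct values at $y$, so $s \geq \# A^2 \gg \abs{\Delta_y}^{1/3}$ by \eqref{eq:squares}.
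\end{proof}

\begin{prop}\label{prop:gap}
Let $x_1, \ldots, x_n$ be pairwise distinct singular moduli, of discriminants $\Delta_1, \ldots, \Delta_n$. After relabelling, and replacing $(x_1, \ldots, x_n)$ by its image under an element of $\Gal(\alg/\Q)$, the number $N = \lambda(x_1)$ satisfies $\max_i \abs{\Delta_i} \leq 2 N^2$ and
\begin{equation}\label{eq:gap}
\lambda(x_i) \leq \left(1 - \frac{1}{19 n^2}\right) N + O(n^{3/2}) \quad \text{for all } i \geq 2.
\end{equation}
\end{prop}

\begin{proof}
Let $K_i = \Q(\sqrt{\Delta_i})$. Since Lemma~\ref{lem:pair}(2) says nothing when $K_y = K_*$, we favour this field in choosing $x_1$. Put $w_i = 2$ if $K_i = K_*$ and $w_i = 1$ otherwise, and relabel so that $w_1 \abs{\Delta_1}$ is the largest of the $w_i \abs{\Delta_i}$. Conjugate the tuple so that $x_1$ is dominant. Then $N^2 = \abs{\Delta_1}$ and, for all $i$,
\begin{equation}\label{eq:weights}
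\abs{\Delta_i} \leq \frac{w_1}{w_i} N^2 \leq 2 N^2.
\end{equation}

Let $H = K_1(x_1)$ and $s_i = [H(x_i) : H]$, and let $M$ be a finite Galois extension of $H$ containing $x_1, \ldots, x_n$. At most one of the $s_i$ conjugates of $x_i$ over $H$ is dominant. So the proportion of $\sigma \in \Gal(M/H)$ for which $\sigma(x_i)$ is dominant is at most $1/s_i$. Summed over the $i \geq 2$ with $s_i \geq n$, these proportions come to at most $(n-1)/n < 1$. Hence some $\sigma$ makes $\sigma(x_i)$ non-dominant for all such $i$ at once. Applying this $\sigma$ changes none of $x_1$, $\Delta_i$ and $s_i$, so we may assume that
\begin{equation}\label{eq:few}
s_i < n \quad \text{whenever $i \geq 2$ and $x_i$ is dominant.}
\end{equation}

Now fix $i \geq 2$. If $x_i$ is not dominant, then $\lambda(x_i) \leq \abs{\Delta_i}^{1/2}/2 \leq N/\sqrt{2}$ by \eqref{eq:weights}, which is stronger than \eqref{eq:gap}. If $x_i$ is dominant, then $\lambda(x_i) = \abs{\Delta_i}^{1/2}$ and there are three possibilities.
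\begin{itemize}
\item If $K_i = K_1$, then $\abs{\Delta_i} \leq \abs{\Delta_1}$ by \eqref{eq:weights}. The inequality is strict, since $x_i$ and $x_1$ are distinct and both dominant. So \eqref{eq:gap} follows from Lemma~\ref{lem:pair}(1) and \eqref{eq:few}.
\item If $K_i \neq K_1$ and $K_i \neq K_*$, then $\lambda(x_i) \ll n^{3/2}$ by Lemma~\ref{lem:pair}(2) and \eqref{eq:few}.
\item If $K_i \neq K_1$ and $K_i = K_*$, then $w_1/w_i = 1/2$, and so $\lambda(x_i) \leq N/\sqrt{2}$ by \eqref{eq:weights}. \qedhere
\end{itemize}
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:pf}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Applying an element of $\Gal(\alg/\Q)$ to the whole equation \eqref{eq:main} preserves the discriminants and replaces $L$ by a field of the same degree. We may therefore assume that $x_1, \ldots, x_n$ and $N$ are as in the conclusion of Proposition~\ref{prop:gap}. Note that $N > 1$, since $2N^2 \geq \abs{\Delta_1} \geq 3$.

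The function $t^{1/2} (\log t)^{-1/4}$ is increasing for $t \geq 3$, and $\abs{\Delta_i} \leq 2N^2$. So, by Lemma~\ref{lem:height}, the heights of $1, x_1^m, \ldots, x_n^m$ are bounded by some $B$ with
\[ 1 \leq B \ll m N (\log N)^{-1/4}. \]
As $a_1 \neq 0$, the number $x_1^m$ lies in the $L$-span of $1, x_2^m, \ldots, x_n^m$. We apply Lemma~\ref{lem:Cramer} and divide by $m$ to get
\[ \log^+ \abs{x_1} - \max_{i \geq 2} \log^+ \abs{x_i} \leq \frac{5 d n^2 B}{m} \ll \frac{d n^2 N}{(\log N)^{1/4}}, \]
where the maximum is read as $0$ if $n = 1$. By \eqref{eq:size} and \eqref{eq:gap}, the left hand side is at least $\pi N/(19 n^2) - O(n^{3/2})$. This error term can be absorbed into the right hand side, because $N (\log N)^{-1/4} \geq 1$. Thus
\begin{equation}\label{eq:final}
\frac{N}{n^2} \ll \frac{d n^2 N}{(\log N)^{1/4}},
\end{equation}
that is, $\log N \ll d^4 n^{16}$. The theorem follows, since $\max_i \abs{\Delta_i} \leq 2 N^2$.
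\end{proof}

\begin{remark}
The proof above does not use the exclusion of Landau--Siegel zeros. If one grants that result \cite{OpenAI26}, in the effective form \cite[Corollary~3]{Granville26}, then $h(\Delta) \gg \abs{\Delta}^{5/12}$ for every $\Delta$. This single bound can replace both parts of Theorem~\ref{thm:class}, and the weights $w_i$ become unnecessary. The proof of Lemma~\ref{lem:height} then gives $\hgt(x) \ll \abs{\Delta}^{7/24}$, so \eqref{eq:final} improves to $N/n^2 \ll d n^2 N^{7/12}$. The conclusion of Theorem~\ref{thm:main} becomes $\max_i \abs{\Delta_i} \ll (d n^4)^{24/5}$.
\end{remark}

\end{document}
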